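\documentclass[preprint]{elsarticle}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newdefinition{definition}[theorem]{Definition}
\newproof{proof}{Proof}
\newcommand{\LI}[1]{\textsc{$#1$-LIHom}}

\begin{document}
\begin{frontmatter}

\title{Computational Complexity of Locally Injective Homomorphisms: A Dichotomy for All Connected Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A locally injective homomorphism, also called a partial cover, is a graph homomorphism that is injective on the neighborhood of every vertex. For a fixed graph $H$, the problem \LI{H} asks whether an input graph has such a homomorphism to $H$. Its complexity has been studied for a quarter of a century and has been determined for regular graphs, Theta graphs and a few other families. We determine it for every connected simple graph $H$: the problem is always either polynomial-time solvable or NP-complete. It is NP-complete whenever the 2-core of $H$ has at least three vertices of degree greater than two, and also when it has two such vertices and a parity condition on path lengths fails. For the remaining graphs we give a decidable criterion for NP-completeness. When the criterion fails, the problem reduces to a matching problem for even delta-matroids.
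\end{abstract}

\end{frontmatter}

\section{Introduction}

\subsection{Partial covers and complexity}

A homomorphism of graphs is \emph{locally constrained} if it is required to be bijective, surjective or injective on the neighborhood of each vertex; see the survey~\cite{FK08}. Each requirement gives one decision problem for every fixed target graph $H$. The surjective problems were classified by Fiala and Paulusma~\cite{FP05}. The bijective ones are the problems \textsc{$H$-Cover} of Abello, Fellows and Stillwell~\cite{AFS91}. They are NP-complete for simple regular targets of valency at least three~\cite{KPT97,FK08}, and Bok et al.\ classified them for multigraphs with semi-edges on at most two vertices~\cite{BFHJK} and for targets whose degree partition has classes of size at most two~\cite{BFJKS}.

This paper concerns the injective problems.
\begin{center}
\begin{tabular}{rl}
\textsc{Problem:} & \LI{H}\\
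\textsc{Input:} & A simple graph $G$.\\
\textsc{Question:} & Is there a locally injective homomorphism from $G$ to $H$?
\end{tabular}
\end{center}
Fiala and Kratochv\'{\i}l~\cite{FK01,FK02} began their study, motivated by frequency assignment: an $H(2,1)$-labeling is a locally injective homomorphism to the complement of $H$. They showed that \LI{H} is at least as hard as \textsc{$H$-Cover}. It can be much harder. If the degree partition of $H$ consists of singletons, a covering projection has no choices to make, whereas a partial cover has many.

Subsequent work concentrated on targets with at most two vertices of degree greater than two. Matching techniques give nontrivial algorithms there~\cite{FK01}. After partial results of Fiala, Kratochv\'{\i}l and P\'or~\cite{FKP08}, Lidick\'y and Tesa\v{r}~\cite{LT} classified the Theta graphs, and B\'{\i}lka, Lidick\'y and Tesa\v{r}~\cite{BLT} classified the subdivided dumbbells. The list version is NP-complete as soon as a component of $H$ has two cycles~\cite{FK06}. The classification without lists is described as out of sight in~\cite{BFHJK} and is again recorded as open in~\cite{BFJKR}. We settle it for all connected targets.

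\subsection{Formal definitions}

Graphs are finite and simple unless stated otherwise, and $H$ is always connected. A \emph{dart} is an edge with a direction. It is a dart \emph{at} its tail, and $\bar d$ is the reverse of $d$. We call a locally injective homomorphism an \emph{immersion}. All walks are non-backtracking, so immersions map walks to walks.

The \emph{core} of a graph is its 2-core, the largest subgraph of minimum degree at least two. The remaining edges form \emph{pendant trees}. A \emph{branch vertex} is a vertex of degree at least three in the core. A connected graph has a branch vertex exactly when it has at least two cycles. Its core is then divided by the branch vertices into paths and cycles, called \emph{threads}. A thread with equal ends is a \emph{loop}.

\begin{definition}
Let $H$ have a branch vertex, and let $g$ be the greatest common divisor of the lengths of its threads. We call $H$ \emph{narrow} if either
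\begin{itemize}
\item it has exactly one branch vertex, or
\item it has exactly two, the length of every thread joining them is an odd multiple of $g$, and the length of every loop is an even multiple of $g$.
\end{itemize}
Otherwise $H$ is \emph{wide}.
\end{definition}

Two core darts at a branch vertex are \emph{twins} if the threads they start have the same length, end at the same vertex, and carry isomorphic pendant trees at corresponding inner vertices. The classes of twins are called \emph{kinds}. Any dart can be moved to any of its twins by an automorphism that fixes all branch vertices and all kinds.

A \emph{word} $\omega$ is a path $x_0\dots x_t$, $t\ge1$, with rooted trees attached to its inner vertices. Let $\alpha$ be a core dart at a branch vertex of $H$. Its \emph{row} $\omega(\alpha)$ is the set of kinds $P$ such that some immersion of $\omega$ maps $x_0x_1$ to $\alpha$ and $x_tx_{t-1}$ to a dart of $P$. Twins have equal rows. We use the following notions throughout.
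\begin{itemize}
\item A \emph{test} is a set $\{\alpha:\omega(\alpha)\cap Z\ne\emptyset\}$, where $Z$ is a set of kinds at one branch vertex.
\item A \emph{switch} is an ordered pair $(P_0,P_1)$ of distinct kinds at one branch vertex.
\item A \emph{probe} consists of a word $\omega$ and a switch $(P_0,P_1)$. We denote it by $(S_0,S_1)$, where $S_i=\{\alpha:P_i\in\omega(\alpha)\}$. Note that $S_0$, $S_1$ and $S_0\cup S_1$ are tests.
\item Given a rooted tree whose root has degree one, its \emph{list} at a branch vertex $u$ is the set of darts at $u$ to which an immersion can map the dart at the root.
\end{itemize}

\begin{definition}
A ternary Boolean relation is \emph{splitting} if it contains $000$ and $111$ but none of $100$, $101$, $110$. A \emph{fork} at a branch vertex $u$ consists of three probes $(S^i_0,S^i_1)$ and any number of lists at $u$. Its relation consists of the triples $abc$ such that $S^1_a,S^2_b,S^3_c$ and the lists have distinct representatives among the darts at $u$. The fork is \emph{splitting} if its relation is.
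\end{definition}

\subsection{Overview of our results}

\begin{theorem}\label{t:main}
Let $H$ be a connected graph.
\begin{enumerate}
\item If $H$ has at most one cycle, then \LI{H} is polynomial-time solvable.
\item If $H$ is wide, then \LI{H} is NP-complete. This includes every $H$ with at least three branch vertices.
\item If $H$ is narrow, then \LI{H} is NP-complete if $H$ has a splitting fork, and polynomial-time solvable otherwise.
\end{enumerate}
It is decidable which case applies to a given $H$.
\end{theorem}

Part 1 is known~\cite{FK06}. Together with Corollary~\ref{c:explicit}, the theorem contains the classifications of~\cite{LT,BLT}. Membership in NP is clear, so we only discuss hardness and algorithms.

Section~\ref{s:tools} collects facts about walks and trees. Its main tool, Lemma~\ref{l:sep}, produces probes by a minimality argument and replaces the arithmetic of particular path lengths. In Section~\ref{s:pins} we show that pendant edges of the input can be precolored. Section~\ref{s:hard} shows that clauses can always be expressed, so that NP-hardness follows once a Boolean value can be copied. Wide graphs always allow copying. In Section~\ref{s:poly} we solve the problem for narrow graphs that do not allow it.

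Several ideas come from earlier work. Splitting relations and their use for copying follow Feder's work on constraint systems with bounded fan-out~\cite{Feder}. Gadgets made by splitting a vertex go back to Kratochv\'{\i}l, Proskurowski and Telle~\cite{KPT97}. Precoloring up to an automorphism is modeled on the addition of constants to a constraint language~\cite{BJK}. Our algorithm relies on a theorem of Kazda, Kolmogorov and Rol\'{\i}nek~\cite{KKR}. We use no hardness result for covers.

\section{Walks and trees in the target graph}\label{s:tools}

Until Section~\ref{s:alg} we assume that $H$ has a branch vertex. A walk that leaves the core never returns to it and ends within $|V(H)|$ steps. We use this without further mention.

\begin{lemma}\label{l:core}
If $C$ is the core of $H$, then \LI{C} reduces in polynomial time to \LI{H}.
\end{lemma}

\begin{proof}
Delete the isolated vertices of $G$ and prolong every leaf by a path with $|V(H)|$ edges. An immersion of $G$ in $C$ extends to these paths. Conversely, every edge of $G$ now lies on a walk that continues for $|V(H)|$ steps in both directions, so an immersion in $H$ maps it into $C$. \qed
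\end{proof}

\begin{lemma}\label{l:phase}
There are an integer $p$ and a map $\varphi$ from the core darts to $\mathbb Z_p$ with the following properties.
\begin{enumerate}
\item The value of $\varphi$ increases by one at each step of a walk in the core. For all large $t$, a walk with $t+1$ darts leads from $\alpha$ to $\beta$ whenever $\varphi(\beta)-\varphi(\alpha)\equiv t$.
\item All core darts at a branch vertex $u$ have the same value $\varphi(u)$, called the \emph{phase} of $u$.
\item The graph $H$ is narrow if and only if distinct branch vertices have distinct phases.
\end{enumerate}
\end{lemma}

\begin{proof}
The core is connected, has minimum degree at least two and is not a cycle. It is well known that the digraph of consecutive darts is then strongly connected~\cite{KS}. Its period $p$ and its cyclic classes give 1. Two core darts at a branch vertex have a common predecessor, which gives 2.

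A thread of length $\ell$ from $u$ to $v$ satisfies $\ell\equiv\varphi(v)-\varphi(u)\equiv-\ell$, so $p\mid 2g$. Closed walks consist of whole threads, so $g\mid p$. Thus there are at most two phases. If there are several branch vertices and their phases are distinct, then there are exactly two, $p=2g$, and the thread lengths are as in the definition of a narrow graph. Conversely, in a narrow graph with two branch vertices every closed walk has length divisible by $2g$. Hence $p=2g$ and the two phases differ. \qed
\end{proof}

Taking a long path as the word, we see that the core darts at all branch vertices of a given phase form a test. In a narrow graph, every test consists of darts at a single vertex.

The next lemma is the usual edge-coloring argument for covers of multigraphs, cf.~\cite{BFHJK}. It allows us to ignore the choice among twins.

\begin{lemma}\label{l:twins}
Let $f:G\to H$ be a homomorphism that is locally injective at all vertices not mapped to branch vertices. Suppose that every other vertex uses each dart outside the core at most once and each kind $P$ at most $|P|$ times. Then $G$ has an immersion in $H$ that agrees with $f$ on the vertices mapped to branch vertices and on the kinds of their core darts.
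\end{lemma}

\begin{proof}
Consider a class of $k$ twin threads. Split $G$ at the vertices mapped to branch vertices. Each resulting part that lies over one of the $k$ threads, taken with its pendant trees, is mapped injectively. It therefore has at most one edge over each end of the thread. Regard these parts as the edges of a multigraph, adding a new vertex for each missing end.

If the two ends of the threads have different kinds, keep separate copies of each vertex for the two kinds. This gives a bipartite multigraph of maximum degree at most $k$. By K\H{o}nig's theorem it has a proper $k$-edge-coloring, and we move the parts of color $i$ to the $i$th thread. Otherwise the threads are symmetric loops and the maximum degree is at most $2k$. Orient the multigraph with in-degrees and out-degrees at most $k$ and proceed as before. \qed
\end{proof}

A probe $(S_0,S_1)$ \emph{separates $A$ from $B$} if $S_0$ meets $A$ and misses $B$, while $S_1$ meets $B$ and misses $A$.

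\begin{lemma}\label{l:sep}
Let $A$ and $B$ be disjoint nonempty unions of kinds contained in a test $X$. Then some probe with $S_0\cup S_1\subseteq X$ separates $A$ from $B$. In particular, any two disjoint nonempty unions of kinds of a common phase are separated by a probe.
\end{lemma}

\begin{proof}
Let $X$ be given by a word $\omega$ with path $x_0\dots x_t$ and a set $Z$ of kinds. Consider immersions $f_0,f_1$ of $\omega$ that start in $A$ and $B$, respectively, and end in $Z$. Choose them and $s\ge1$ so that $f_0(x_s)=f_1(x_s)$ is a branch vertex, with $s$ as small as possible. This can be done since $s=t$ qualifies. Let $P_i$ be the kind of $f_i(x_sx_{s-1})$. Let $\omega'$ be the part of $\omega$ up to $x_s$, without the trees at $x_s$, and put $S_i=\{\alpha:P_i\in\omega'(\alpha)\}$.

An immersion of $\omega'$ that ends in $P_i$ can, after an exchange of twins, be continued as $f_i$. Hence $S_i\subseteq X$. Suppose that such an immersion starts in $B$ and ends in $P_0$. Its continuation and $f_0$ reach $x_s$ along twin threads, say of length $\ell$. So they map $x_{s-\ell}$ to the same branch vertex and leave it by twin darts. If $s>\ell$, this contradicts the minimality of $s$. If $s=\ell$, it contradicts $A\cap B=\emptyset$. Thus $S_0$ misses $B$, and symmetrically $S_1$ misses $A$. Since $S_0$ meets $A$, we also get $P_0\neq P_1$. \qed
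\end{proof}

For a dart $d$, let $T_d$ be the tree of walks starting with $d$, rooted at the tail of $d$, and let $\pi:T_d\to H$ be its natural projection. Two darts have the same \emph{type} if these rooted trees are isomorphic. Two vertices have the same type if the universal covers rooted at them are isomorphic. By Norris's theorem~\cite{Norris}, it suffices that the covers agree to depth $|V(H)|$.

The next lemma is a rooted analogue of the fact that immersions between connected graphs with the same degree refinement matrix are coverings~\cite{FK08}.

\begin{lemma}\label{l:tree}
Let $d$ be a core dart, and let $f:T_d\to H$ be an immersion that maps the root into the core. Then $f$ is locally bijective at all vertices other than the root, and $f$ and $\pi$ assign the same type to every vertex and every dart of $T_d$.
\end{lemma}

\begin{proof}
Consider an edge $w_0w$, where $w$ is a child of $w_0$. Call it \emph{infinite} if $w$ has infinitely many descendants. The infinite edges are exactly those that $\pi$ maps into the core, and $f$ maps them into the core as well. Call the edge \emph{good} if $f$ is locally bijective at $w$ and at all its descendants.

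We claim that types are preserved on a good infinite edge and everywhere below it. The downward darts there keep their types by local bijectivity. A vertex far enough down keeps its type by Norris's theorem. If a vertex $z$ below $w_0$ keeps its type, then so does its upward dart, by cancelling the downward ones. Then both darts of every edge at $z$ keep their types, and hence so do the neighbors of $z$. The claim follows by connectivity.

It remains to show that the edge at the root is good. Let $\xi$ be a positive eigenvector of the adjacency matrix of $H$, with eigenvalue $\rho$, and put $q(z)=\xi(f(z))/\xi(\pi(z))$. For $z$ other than the root, local injectivity gives
\[
q(z)\ \ge\ \sum_{z'\sim z}\frac{\xi(\pi(z'))}{\rho\,\xi(\pi(z))}\,q(z'),
\]
with equality exactly when $f$ is locally bijective at $z$. The weights are positive and sum to one, and $q$ takes finitely many values. Consider the minimum of $q$ over $w_0$, $w$ and the descendants of $w$. If it is attained anywhere other than at $w_0$, then $q$ is constant on this set and $w_0w$ is good. Thus $q(w)>q(w_0)$ for every edge that is not good. No edge above such an edge is good, so these edges have bounded depth.

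Suppose that some infinite edge is not good, and let $w_0w$ be a deepest one. There is an infinite edge from $w$ to a child, and all such edges are good. By the claim, $\pi(w)$ and $f(w)$ have the same type. They therefore have the same number of core darts, and their pendant trees have the same total size. The edge $ww_0$ and the infinite edges to children use all core darts at $f(w)$. The finite subtrees at $w$ are thus mapped injectively, and hence bijectively, to the pendant trees at $f(w)$. So $w_0w$ is good, a contradiction. \qed
\end{proof}

In particular, core darts of the same type have reverses of the same type and tails of the same type. By K\H{o}nig's infinity lemma we may fix $r>|V(H)|$ so that the truncation $T_d^r$ of $T_d$ at depth $r$ has the following property for every core dart $d$:
\begin{equation}\label{e:trunc}
\parbox{0.82\textwidth}{an immersion of $T_d^r$ that maps the root into the core maps the dart at the root to a dart of the same type as $d$.}
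\end{equation}
In a narrow graph, core darts of the same type at the same branch vertex are twins. Indeed, the type determines the thread with its pendant trees, and the length determines its other end.

\section{Precoloring pendant edges}\label{s:pins}

A \emph{pin} at a vertex $y$ is a pendant edge at $y$ labeled by a core dart $d$ at a branch vertex of $H$. An immersion \emph{respects} the pin if it maps this edge, directed away from $y$, to a dart of the kind of $d$. The problem \textsc{Pinned} \LI{H} asks whether a graph with pins has an immersion respecting all of them. We only admit inputs with at least two pins in each component.

\begin{proposition}\label{p:pins}
If $H$ is narrow or has minimum degree at least two, then \textsc{Pinned} \LI{H} reduces in polynomial time to \LI{H}.
\end{proposition}

\subsection{Pins for narrow target graphs}

The labels prescribe the images of the pinned vertices. We answer no if the distance between two pinned vertices of a component is not congruent to the prescribed difference of phases. Otherwise we replace every pin labeled $d$ by a copy of $T_d^r$. An immersion respecting the pins extends to these trees.

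Conversely, consider an immersion of a component of the new graph. The component contains at least two of the trees, so all pinned vertices are mapped into the core. By (\ref{e:trunc}), each pin is mapped to a dart of the right type, and each pinned vertex to a branch vertex of the right type. By the condition on distances, either all pinned vertices have their prescribed images, or $H$ has two branch vertices of the same type and all these images are exchanged. In the latter case the threads and pendant trees at the two branch vertices correspond, so an automorphism of $H$ exchanges the two vertices, and we compose with it. All pins are now respected.

\subsection{Pins for target graphs of minimum degree at least two}

Trees do not suffice here, because $H$ may have many vertices of the same type. Let $\Gamma$ be the automorphism group of $H$; orbits are always orbits of $\Gamma$. We first force edges into prescribed orbits. We then force many vertices to have a common image, and finally we make these images agree with a single automorphism.

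We need Ne\v{s}et\v{r}il's observation~\cite{Nes} that \emph{an immersion of a finite connected multigraph in itself is an automorphism}. To see this, take an idempotent power of the immersion. By local injectivity it fixes every dart at a fixed vertex, so it is the identity.

Let $X$ be a finite cover of $H$, and let $ab$ be a dart of $X$ over a dart $d$. Form $X^\circ$ by deleting the edge $ab$ and adding a pendant edge directed away from $a$, the \emph{exit}, and a pendant edge directed towards $b$, the \emph{entry}. A \emph{side} is the vertex set of one of the two components left after deleting a bridge of $H$.

\begin{lemma}\label{l:cut}
Let $f$ be an immersion of $X^\circ$ that maps the entry and the exit to darts of the type of $d$.
\begin{enumerate}
\item The images of the entry and the exit are equal, or both are bridges.
\item If $X=H$ and $d$ is not a bridge, then they are equal and lie in the orbit of $d$.
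\end{enumerate}
\end{lemma}

\begin{proof}
Extend the exit by $T_d$ and the reversed entry by $T_{\bar d}$. This gives an infinite cover of $H$ to which $f$ extends. By Lemma~\ref{l:tree}, $f$ preserves types and is locally bijective on $V(X)$.

Let $X$ be an $n$-fold cover, and let $h(x)$ be the number of vertices of $X$ mapped to $x$. The average of $h$ over each type is $n$. Let $m(xy)$ count how many of the two pendant edges, directed towards their leaves, are mapped to the dart $xy$. Counting the other edges over $xy$ from both ends gives
\[h(x)-m(xy)=h(y)-m(yx).\]
Suppose that the images of the entry and the exit differ. Then $h$ is not constant, so it takes values both above and below $n$. Its differences along all edges add up to two in absolute value. Therefore its values lie between $n-1$ and $n+1$, the sets $A=h^{-1}(n+1)$ and $B=h^{-1}(n-1)$ are sides, and their bridges are the images of the pendant edges. This proves 1. Note also that $|A|=|B|$.

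Now let $X=H$, and let the edge $e$ of $d$ not be a bridge. If the two images are equal, then $f$ gives an immersion of $H$ in itself, hence an automorphism. Suppose they differ. Then $h=2$ on $A$, $h=0$ on $B$ and $h=1$ elsewhere. Put $s=|A|=|B|\le |V(H)|/2$.

If a side $S$ does not contain $e$, then $f$ maps $S$ bijectively onto a side, and maps the bridge of $S$ onto the bridge of that side. Indeed, only one dart leaves $S$, so the number of preimages in $S$ changes across only one edge of $H$, and changes there by one. As $|S|<|V(H)|$, its two values are $1$ and $0$.

Let $S$ be any side of size $s$. If $S$ contained $e$, its complement would be mapped onto a side of size $|V(H)|-s$ missing $B$, that is, onto $V(H)\setminus B$. An end of the bridge of $S$ would then be mapped into $B$, which is impossible. So $f(S)$ is a side of size $s$, different from $B$.

It is also different from $A$. Exactly two darts leave the $2s$ vertices mapped into $A$, and at least one of them is pendant. If $f(S)=A$, the other one is the bridge of $S$. The remaining $s$ vertices would then be disconnected from the rest of $H-e$, although $e$ is not a bridge.

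Distinct sides of size $s\le|V(H)|/2$ are disjoint, so $h=1$ on $f(S)$. Hence $S\mapsto f(S)$ is an injection from the set of sides of size $s$ to itself that misses $A$ and $B$. This contradiction proves 2. \qed
\end{proof}

Fix a finite cover $F$ of $H$ of girth greater than $r+1$. One exists because free groups are residually finite. For a dart $d$ that is not a bridge, the \emph{guard} of $d$ consists of copies of $F^\circ$, $H^\circ$, $F^\circ$, all cut at a dart over $d$. They are connected in series, the exit of each serving as the entry of the next.

By the girth condition and (\ref{e:trunc}), every immersion of the guard maps its four connecting edges to darts of the type of $d$. By Lemma~\ref{l:cut}(2), the middle two have the same image, which lies in the orbit of $d$ and so is not a bridge. By Lemma~\ref{l:cut}(1), all four have this image. Thus a guard acts as an edge that must be mapped into the orbit of $d$, and it can be mapped to $d$ itself.

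Let $M$ be the multigraph whose vertices are the branch vertices of $H$ and whose edges are the threads. We identify its darts with the darts of $H$ at branch vertices. A \emph{scheme} is a finite multigraph $Y$ with an immersion $\pi:Y\to M$. A \emph{solution} is an immersion $f:Y\to M$ that maps every dart $\delta$ into the orbit of $\pi(\delta)$. A leaf of $Y$ is a \emph{$d$-leaf} if $\pi$ maps the dart at it to $d$. Some $d$-leaves, for darts $d$ that are not bridges, may be designated as \emph{outputs}. Their neighbors are not outputs.

\begin{lemma}\label{l:scheme}
Given a scheme $Y$, one can construct in polynomial time a graph $Z$ that has the outputs among its leaves and satisfies the following. On the darts at the outputs, some immersion $Z\to H$ agrees with $\pi$, and every immersion $Z\to H$ agrees with a solution of $Y$.
\end{lemma}

\begin{proof}
Delete the outputs. Complete the rest to a finite cover $X$ of $M$ by adding vertices until all fibers have equal size and extending the partial matchings over the edges of $M$. Cut each edge of $X$ that took the place of an output edge into two pendant edges, which restores the outputs. Replace every edge by a path of the length of its thread. On each path that does not lie over a bridge, replace one edge by a guard. The resulting graph $Z$ has an immersion that extends $\pi$.

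In any immersion of $Z$, the guarded paths are mapped onto threads in the right orbits. For the darts $d$ that are bridges of $M$, we use induction on the size of the side containing the tail of $d$. Let $x\in V(X)$ lie over this tail. Every other dart at $x$ is guarded, or is the reverse of a dart covered by the induction hypothesis. These darts are mapped into their orbits, and hence so is $x$. By local injectivity the last dart at $x$ is mapped into its orbit too, and its path follows the corresponding thread. \qed
\end{proof}

\begin{lemma}\label{l:hub}
For every vertex $u$ of $M$ and every $N$, one can construct in time polynomial in $N$ a scheme with $N$ distinguished $d$-leaves for each dart $d$ at $u$, such that every solution maps all distinguished leaves to the same vertex.
\end{lemma}

We call this scheme the \emph{hub} of $u$ and its distinguished leaves \emph{ports}.

\begin{proof}
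A \emph{link} from $d$ to $d'$ is a scheme with a $d$-leaf and another $d'$-leaf that have the same image in every solution. Let $U$ be the orbit of $u$. A \emph{piece} is a component of the topological space $M\setminus U$. It is a \emph{petal} if it is attached to only one vertex of $U$.

A solution maps a connected part of a scheme lying over a petal into a single piece. This piece is an image of the petal under $\Gamma$, so it is a petal too. Hence a petal at $u$, with a separate leaf for each of its darts at $u$, is a link between any two of these darts. If the petal has only one dart $d$ at $u$, then it contains a cycle, and a connected double cover of it is a link from $d$ to $d$.

If $U=\{u\}$, all pieces are petals. Otherwise let $M^*$ be $M$ with all petals removed. It is connected and $\Gamma$-invariant. Moreover, $M^*-u$ is connected. Indeed, each of its components contains a vertex of $U$. If some $w\in U$ lay outside a largest component, then $M^*-w\cong M^*-u$ would have a larger one.

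Let $K$ be $M^*$ with $u$ split into leaves, one for each dart. A solution maps $M^*-u$ into $M^*$ and misses some $u'\in U$, since only $|U|-1$ of its vertices lie over $U$. By Ne\v{s}et\v{r}il's observation, it maps $M^*-u$ isomorphically onto $M^*-u'$. Consequently,
\begin{equation}\label{e:K}
\parbox{0.82\textwidth}{a solution maps all these leaves of $K$ to one vertex $u'$, and maps the darts at them to distinct darts at $u'$.}
\end{equation}
So $K$ is a link between any two darts of $M^*$ at $u$. Suppose that there is only one such dart $d$. Then every vertex of $U$ has a petal. Take two copies of $K$ and, for each $w\in U\setminus\{u\}$, join the two copies of $w$ by a link made from a petal at $w$. A solution agrees on the two copies of $U\setminus\{u\}$, so it misses the same $u'$ in both. This gives a link from $d$ to $d$.

We thus have a permutation $\iota$ of the darts at $u$ and a link from $d$ to $\iota(d)$ for every $d$. Start with one vertex over $u$. In each round, attach such a link at every unused dart of every leaf created as the far end of a link in the previous round; in the first round use the initial vertex. Each of these vertices gets at least two children, entered through distinct darts. So for every $d$ it has a grandchild entered through $d$. After $O(\log N)$ rounds, the last round supplies the required ports. \qed
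\end{proof}

\begin{lemma}\label{l:rigid}
For every $N$, one can construct in time polynomial in $N$ a scheme with $N$ output $d$-leaves for each dart $d$ of $M$ that is not a bridge, with the following property. Every solution, composed with a suitable automorphism, maps the dart at each output $d$-leaf to a dart of the kind of $d$.
\end{lemma}

\begin{proof}
Take a sufficiently large hub for every vertex of $M$. Each port will be used at most once. Given a solution, write $\psi(u)$ for the common image of the ports of $u$. To \emph{check} a dart $d$ from $u$ to $v$ at a vertex $y$ over $u$, join $y$ by an edge over $d$ to a new port of $v$ that is not a $\bar d$-leaf. If $y$ is mapped to $\psi(u)$, this edge is mapped into the kind $\Psi(d)$ of darts that lead from $\psi(u)$ to $\psi(v)$ and have the length of $d$. This kind lies in the orbit of $d$ and has the same size as the kind of $d$.

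Check every dart at some port. In addition, let $d,d'$ be darts at $u$ that lie in the same orbit and are not twins. Their kinds have equal size and $u$ has degree at least three. So some dart $d''$ at $u$ is neither $d'$ nor in the kind of $d$. At a port that is a $d''$-leaf, check $d'$ and all darts of the kind of $d$. This forces $\Psi(d)\ne\Psi(d')$.

Now $\Psi$ is injective on the kinds at each vertex. Hence $\psi$ extends to a length-preserving immersion of $M$ in itself, that is, to an automorphism. After composing with its inverse, $\psi$ is the identity. Every dart checked at a vertex with the correct image is then mapped into its own kind.

Let $d$ be a dart at $u$ that is not a bridge. We create a vertex $y$ over $u$ and attach to it a pendant edge over $d$, whose other end is an output $\bar d$-leaf. It suffices to force this edge into the kind of $d$. There are three cases.
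\begin{itemize}
\item The orbit of $u$ is $\{u\}$. Take a new vertex $y$ and check all darts other than $d$ at it.
\item Some dart $d_1\ne d$ at $u$ is a twin of $d$ or lies in another orbit. Let $y$ be a port that is a $d_1$-leaf, and check all darts other than $d,d_1$ at $y$. The two remaining edges at $y$ take the kinds of $d$ and $d_1$. By the choice of $d_1$, the output edge takes the kind of $d$.
\item Otherwise all darts at $u$ lie in one orbit, none has a twin, and all belong to $M^*$. Choose distinct darts $d_1,d_2\ne d$ at $u$ and take a copy of $K$. Let $y$ be its $d_1$-leaf. Identify its $d_2$-leaf with a port of $u$ that is not a $d_2$-leaf, and identify its other leaves over $u$ to one vertex $y'$. Check $d_1,d_2$ at $y'$, and check all darts other than $d,d_1$ at $y$.

By (\ref{e:K}), both $y$ and $y'$ are mapped to $u$. The edges of $K$ at $y'$ use all darts except $d_1,d_2$, so the edge of $K$ at $y$ uses $d_1$ or $d_2$. As $d_2$ is checked at $y$, it uses $d_1$. Only $d$ is left for the output edge.
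\end{itemize}
Repeating this $N$ times for each $d$ finishes the construction. \qed
\end{proof}

We can now finish the proof of Proposition~\ref{p:pins}. First we remove the pins labeled by bridges. Let $d$ be a bridge of $M$ with tail $u$. A pin labeled $\bar d$ is equivalent to a path of the length of $d$ leading to a new vertex that is pinned by all darts at $u$ other than $d$. If a new label is a bridge $\bar d'$, the side containing the tail of $d'$ is smaller than the side containing $u$. The process therefore ends after a bounded number of levels.

Next take the graph $Z$ given by Lemmas~\ref{l:scheme} and~\ref{l:rigid}. Replace each pin labeled $d$ at a vertex $y$ by identifying $y$ with its own output $d$-leaf. An immersion respecting the pins gives an immersion of the new graph by Lemma~\ref{l:twins}. Conversely, an immersion of the new graph respects all pins after composition with an automorphism. \qed

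\section{NP-hardness}\label{s:hard}

In this section $H$ is narrow or has minimum degree at least two, so we may use pins. All immersions are understood to respect them.

A \emph{terminal} for a switch $(P_0,P_1)$ at $w$ is a vertex pinned by all core darts at $w$ except one of $P_0$ and one of $P_1$, and having one further edge. In our constructions this edge is always mapped into the core. The terminal has \emph{value} $i$ if the edge is mapped into $P_i$. A \emph{gadget} is a graph with pins and terminals, and its \emph{relation} is the set of tuples of values given by its immersions. One more pin fixes the value of a terminal.

To \emph{glue} two terminals for the same switch, identify them and keep one set of pins. This forces their values to differ. By Lemma~\ref{l:twins}, it imposes no other condition.

A \emph{claw} consists of a center, the words of three probes leading from the center to three terminals, and possibly pins or trees at the center. The center is always mapped to a branch vertex. By Lemma~\ref{l:twins}, a triple belongs to the relation of the claw exactly when the three corresponding sets of the probes, the kinds of the pins at the center and the lists of the trees have distinct representatives at one branch vertex.

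\subsection{Clauses and variables}

\begin{lemma}\label{l:clause}
For every switch $(P_0,P_1)$ there is a gadget with three terminals for this switch whose relation contains $100$, $010$ and $001$, does not contain $000$, and contains $110$ if it contains $111$.
\end{lemma}

\begin{proof}
Let $S_i(t)$ be the set of core darts that start a walk of length $t$ ending with the reverse of a dart of $P_i$. We have $S_1(1)\not\subseteq S_0(1)$, while $S_1(t)=S_0(t)$ for large $t$ by Lemma~\ref{l:phase}. Fix the largest $t$ with $S_1(t)\not\subseteq S_0(t)$, and write $S_i=S_i(t)$. Then
\begin{equation}\label{e:last}
\parbox{0.82\textwidth}{if $\delta$ is a core dart and $S_1$ contains another dart at the tail of $\delta$, then so does $S_0$,}
\end{equation}
because $\bar\delta\in S_1(t+1)\subseteq S_0(t+1)$. Take $\beta\in S_1\setminus S_0$, with tail $z$. Applying (\ref{e:last}) twice gives distinct darts $\beta',\beta''\in S_0$ at $z$. In particular, $z$ is a branch vertex.

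Restricted to darts at branch vertices, $(S_0,S_1)$ is a probe whose word is a path of length $t$. We construct a claw whose second and third arms use this probe. Call a branch vertex \emph{loose} if $S_0$ contains three darts at it.

\emph{Case 1: $z$ has degree at least four in the core.} Pin the center by all core darts at $z$ except $\beta,\beta',\beta''$, and use the same probe for the first arm.

\emph{Case 2: $z$ has degree three in the core and no vertex is loose.} Use the same probe for the first arm, and no pins at the center.

\emph{Case 3: $z$ has degree three in the core and some vertex is loose.} Then $z$ is not loose. Apply Lemma~\ref{l:sep} inside the test $S_0$ to separate $\{\beta',\beta''\}$ from the darts of $S_0$ at loose vertices. Use the resulting probe for the first arm, and no pins at the center.

In all cases the relation contains $100$, $010$ and $001$. In Case~3 the first of these is realized at a loose vertex and the other two at $z$. The relation does not contain $000$, which needs three darts of $S_0$ at one vertex. The pins exclude this in Case~1, the assumption in Case~2, and the first arm in Case~3.

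Moreover, if the relation contains $c11$, then it contains $c10$. In Case~1, one of the darts used by the last two arms lies in $S_0$. In the other cases, (\ref{e:last}) provides a dart of $S_0$ different from the one used by the first arm. We give this dart to the third arm, and the second arm takes another of the two darts of $S_1$ used before.

This settles Cases 1 and 2. In Case~3 the first terminal may have a different switch. Take a second copy of the claw and fix its third terminal to $0$. The resulting binary relation contains $01$ and $10$ but not $00$. Glue the first terminals of the two copies, and use the second terminal of the second copy as the new first terminal. Its value $0$ is compatible exactly with the value $0$ of the old first terminal, and its value $1$ is compatible with the old value $1$. All required properties follow. \qed
\end{proof}

\begin{proposition}\label{p:split}
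If some gadget has a splitting relation, then \LI{H} is NP-complete.
\end{proposition}

\begin{proof}
Let $R$ be the splitting relation. For each variable of a formula take $2m$ copies of the gadget, indexed cyclically, where $m$ is larger than the number of its occurrences. Glue the first terminals of copies $2i-1$ and $2i$, and the second terminals of copies $2i$ and $2i+1$. Let $x_jy_jz_j$ be the values in copy $j$. Then
\[x_{2i-1}+x_{2i}=1,\qquad y_{2i}+y_{2i+1}=1,\qquad x_j\le y_j,\qquad x_j\le z_j.\]
Summation shows that $x_j=y_j$ for all $j$, so these values alternate. Both alternating patterns can be realized with $z_j=x_j$.

Assign the even copies to the variable and the odd copies to its negation. Call a literal true if $x_j=0$ in its copies. Let $C$ be the relation of the gadget from Lemma~\ref{l:clause} for the switch of the third terminal. For each clause of three literals, glue a copy of this gadget to unused third terminals of these literals. The clause receives the values $1-z_j$.

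If $001\in R$, a false literal supplies $0$ and a true literal can supply either value. The graph then has an immersion exactly when every clause has a true literal. This is a reduction from \textsc{3-Sat}.

If $001\notin R$, then $z_j=x_j$. The graph then has an immersion exactly when the truth values in every clause form a triple of $C$. This is the constraint satisfaction problem for $C$ and the Boolean relation $\ne$. By Schaefer's theorem~\cite{Schaefer}, it is NP-complete unless the two relations are both 0-valid, both 1-valid, both Horn, both dual Horn, both bijunctive or both affine. The relation $\ne$ excludes the first four possibilities. The relation $C$ is not bijunctive, since the majority of $100,010,001$ is $000$. If $C$ were affine, it would contain $111$, hence $110$, and hence $110+100+010=000$.

In both cases Proposition~\ref{p:pins} removes the pins. \qed
\end{proof}

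\subsection{NP-hardness for wide target graphs}

Let $H$ be wide. By Lemma~\ref{l:core} we may replace $H$ by its core. By Lemma~\ref{l:phase}, some branch vertex $u$ shares its phase with another one. Let $D$ be the test consisting of all darts at branch vertices of this phase. We choose three probes in turn by Lemma~\ref{l:sep}.

The first lies inside $D$ and separates the darts not at $u$ from the darts at $u$. Thus $S_1^1$ consists of darts at $u$, and $S_0^1$ contains a dart at some $v\ne u$.

Let $B_2$ be the set of darts at $u$ that are distinct from at least one dart of $S_1^1$. Let $A_2$ be the set of darts at $v$ that are distinct from at least one dart of $S_0^1$ at $v$. The second probe separates $A_2$ from $B_2$.

Let $B_3$ be the set of darts at $u$ that extend some pair of distinct representatives of $S_1^1,S_1^2$ to three distinct darts at $u$. Define $A_3$ in the same way at $v$, using $S_0^1,S_0^2$. The third probe separates $A_3$ from $B_3$.

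The sets $A_i,B_i$ are nonempty because $u$ and $v$ have degree at least three. They are unions of kinds because they are invariant under exchanges of twins. So the three probes exist.

The claw with these probes realizes $000$ at $v$ and $111$ at $u$. If its first value is $1$, the center is mapped to $u$. The second arm then starts in $B_2$ and has value $1$, so the third arm starts in $B_3$ and has value $1$. The relation is splitting, and Proposition~\ref{p:split} proves Part~2 of Theorem~\ref{t:main}.

\subsection{NP-hardness for narrow target graphs}

Let $H$ be narrow with a splitting fork at $u$. Form the claw with its three probes and with trees realizing its lists. By Lemma~\ref{l:phase}, the center is mapped to $u$, so the claw and the fork have the same relation. Proposition~\ref{p:split} gives the hardness in Part~3.

\section{Polynomial parts of Theorem~\ref{t:main}}\label{s:poly}

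\subsection{Narrow graphs without a splitting fork}

In this subsection $H$ is narrow and has no splitting fork, and $u$ is a branch vertex. We first note that the following sets of darts at $u$ are lists.
\begin{itemize}
\item Every kind is a list, realized by a tree $T_d^r$.
\item Each set $S_i$ of a probe whose darts lie at $u$ is a list. At the end of the word, attach the trees $T_d^r$ for all core darts $d$ at the vertex of the switch except one dart of $P_i$.
\item The set of darts with nonempty row in a given word is a list. Attach two long paths at the end of the word.
\end{itemize}

\begin{lemma}\label{l:blur}
Let $\alpha,\beta,\gamma$ be distinct kinds at $u$, and suppose that some test contains $\alpha$ and $\beta$ but not $\gamma$. Then $\omega(\alpha)=\omega(\beta)$ for every word $\omega$ with $\omega(\gamma)\ne\emptyset$.
\end{lemma}

\begin{proof}
Suppose that $\omega(\gamma)\ne\emptyset$ and, say, $P\in\omega(\alpha)\setminus\omega(\beta)$. We construct a splitting fork. Its lists are the kinds of all core darts at $u$ except one dart of each of $\alpha,\beta,\gamma$. The three probes must therefore take the kinds $\alpha,\beta,\gamma$ in some order.

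For the first probe we require that $S^1_1$ contain $\alpha$ but neither $\beta$ nor $\gamma$, and that $S^1_0$ contain $\gamma$. If $P\notin\omega(\gamma)$, use $\omega$ and a switch $(Q,P)$ with $Q\in\omega(\gamma)$. Otherwise the test given by $\omega$ and $P$ contains $\alpha$ and $\gamma$ but not $\beta$, and we separate $\gamma$ from $\alpha$ inside it.

The second probe separates $\alpha$ from $\beta$ inside the test of the hypothesis, so it cannot take $\gamma$. The third separates $\beta$ from $\gamma$.

The order $(\gamma,\alpha,\beta)$ realizes $000$. The first value $1$ forces the order $(\alpha,\beta,\gamma)$, which realizes $111$ and no other triple starting with $1$. The fork is splitting, a contradiction. \qed
\end{proof}

\begin{lemma}\label{l:rows}
The following statements hold.
\begin{enumerate}
\item Any two tests at $u$ are disjoint or nested.
\item In any word, the darts at $u$ have at most two distinct nonempty rows.
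\item If there are two, and $X_0,X_1$ are the sets of darts at $u$ having these rows, then $(X_0,X_1)$ is a probe.
\end{enumerate}
\end{lemma}

\begin{proof}
If tests $X,X'$ violate 1, take kinds $\alpha\subseteq X\cap X'$, $\beta\subseteq X\setminus X'$ and $\gamma\subseteq X'\setminus X$. The test $X$ and the word of $X'$ contradict Lemma~\ref{l:blur}.

Given three kinds at $u$, separate one from the union of the other two. Then $S_1$ or $S_0\cup S_1$ contains exactly two of the three. By Lemma~\ref{l:blur}, their rows cannot be nonempty and pairwise distinct. This proves 2.

For 3, separate $X_0$ from $X_1$ inside the test $X_0\cup X_1$. Then $S_i\subseteq X_i$. Take kinds $\alpha\subseteq S_0$ and $\beta\subseteq S_1$. Their rows in the given word differ. By Lemma~\ref{l:blur}, every kind outside the test $S_0\cup S_1$ has an empty row in this word. Hence $S_i=X_i$. \qed
\end{proof}

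For Boolean tuples $a,b$, let $a\triangle b$ be the set of coordinates in which they differ, and let $a+i$ be $a$ with coordinate $i$ changed. A nonempty relation $R$ is a \emph{delta-matroid} if for all $a,b\in R$ and $i\in a\triangle b$, either $a+i\in R$, or $a+i+j\in R$ for some $j\in(a\triangle b)\setminus\{i\}$. It is \emph{even} if all its tuples have the same parity. Let $R^+$ be obtained from $R$ by appending to each tuple its parity.

\begin{lemma}\label{l:delta}
Consider probes $(X_0^i,X_1^i)$, $i=1,\dots,m$, consisting of disjoint nonempty sets of darts at $u$, and any family of lists at $u$. Let $R$ be the set of $a\in\{0,1\}^m$ such that $X^1_{a_1},\dots,X^m_{a_m}$ and the lists have distinct representatives. If $R\ne\emptyset$, then $R^+$ is an even delta-matroid.
\end{lemma}

\begin{proof}
Put $X^i=X_0^i\cup X_1^i$. The sets $X^i_0$, $X^i_1$ and $X^i$ are tests. They are also lists: for $X^i$, attach the trees $T_d^r$ for all core darts except one from each kind of the switch. We may exchange the two values of any probe whenever convenient.

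\smallskip\noindent\emph{Step 1: $R$ is a delta-matroid.}
Otherwise choose $a,b,i$ violating the definition with $F=a\triangle b$ minimal. Then $|F|\ge3$. Also, $b$ is the only tuple of $R$ that agrees with $a$ outside $F$ and differs from $a$ at $i$. Keep the probe $i$ and two further probes from $F$. Replace every other probe $l$ by the list $X^l$ if $l\in F$, and by the list $X^l_{a_l}$ if $l\notin F$. With the values of $a$ renamed to $0$, this fork is splitting, a contradiction.

\smallskip\noindent\emph{Step 2: Fixing all but three coordinates of $R$ never leaves the relation $\{000,110,101,011,111\}$, even after exchanging values.}
Suppose it does. Treat the fixed coordinates as lists and number the others $1,2,3$. The triple $100$ is infeasible. By Hall's theorem, some set $Y$ of darts contains more than $|Y|$ of the sets associated with $100$. We may assume that $Y$ is the union of these sets, so it is closed under twins. The triples $000$, $110$ and $101$ are feasible. Hence $Y$ contains exactly $|Y|+1$ of the sets, and
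\[X_1^1,\ X_0^2,\ X_0^3\subseteq Y,\qquad X_0^1,\ X_1^2,\ X_1^3\not\subseteq Y.\]
Analogous sets exist for $010$ and $001$. Each of these three Hall sets contains exactly one of $X^i_0,X^i_1$ for every $i$.

We claim that $X^1\cap X^2=\emptyset$. Otherwise, by Lemma~\ref{l:rows}(1) and symmetry, $X^1\subseteq X^2$. By Lemma~\ref{l:rows}(1) again, either $X^1\subseteq X^2_c$ for some $c$, or $\{X^1_0,X^1_1\}=\{X^2_0,X^2_1\}$. In the first case, one of the Hall sets contains $X^2_c$ and hence both $X^1_0$ and $X^1_1$, which is impossible. In the second case, the Hall set of $100$ excludes $X^1_1=X^2_1$, and that of $001$ excludes $X^1_0=X^2_1$. The claim follows.

Choose darts $\beta\in X^1_0\setminus Y$ and $\delta\in X^2_1\setminus Y$. We form a fork from probes $1$ and $2$ and a third probe separating the kind of $\delta$ from the kind of $\beta$. Its lists are the $|Y|-1$ lists contained in $Y$, among them $X_0^3$, and the kinds of all core darts outside $Y$ other than $\beta$ and $\delta$. The three probes are left with at most one dart of $Y$, one dart of the kind of $\beta$ and one of the kind of $\delta$.

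If the first value is $1$, the first probe uses $Y$. The second cannot use the kind of $\beta$, so it uses that of $\delta$ and has value $1$. The third then uses the kind of $\beta$ and has value $1$. The triple $111$ is realized in this way, with the representatives inside $Y$ taken from a solution for $110$ in $R$. The triple $000$ is realized by giving $\beta$ to the first probe and $\delta$ to the third, with the representatives inside $Y$ taken from a solution for $000$ in $R$. This fork is splitting, a contradiction.

\smallskip\noindent\emph{Step 3: If $a,b\in R$ and $F=a\triangle b$ has odd size, then $a+j\in R$ for some $j\in F$.}
Take a counterexample with $F$ minimal. Then $|F|\ge3$, and $b+i+j\notin R$ for all distinct $i,j\in F$. By Step~1, $b+i\in R$ for all $i\in F$. Applying Step~1 to $b+i$, $a$ and a coordinate $j\in F\setminus\{i\}$ gives $b+i+j+k\in R$ for a third coordinate $k\in F$. Fixing the coordinates other than $i,j,k$ as in $b$ now contradicts Step~2.

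\smallskip
Finally, we verify the exchange condition in $R^+$ for the tuples coming from $a,b\in R$. If the chosen coordinate is the parity coordinate, use Step~3. Let it be $i\in a\triangle b$. By Step~1 we are done unless $a+i\in R$. In that case, exchange $i$ together with the parity coordinate if $|a\triangle b|$ is odd, and apply Step~3 to $a+i$ and $b$ if it is even. \qed
\end{proof}

\subsection{The algorithm}\label{s:alg}

We use the following result.

\begin{theorem}[Kazda, Kolmogorov and Rol\'{\i}nek~\cite{KKR}]\label{t:KKR}
Satisfiability of a system of Boolean constraints can be decided in polynomial time if every variable occurs in exactly two constraints and every constraint is an even delta-matroid given by its list of tuples.
\end{theorem}

Let $H$ have at most one cycle, or be narrow with no splitting fork. We may assume that the input $G$ is connected and that its maximum degree does not exceed that of $H$. If $G$ has at most one cycle, it has treewidth at most two and the problem is solved by dynamic programming. Otherwise $G$ has a branch vertex. An immersion maps the core into the core and branch vertices to branch vertices. So we reject if $H$ has at most one cycle, which proves Part~1.

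Let $H$ be narrow. We try both possible images of one branch vertex of $G$, or the only one. By Lemma~\ref{l:phase}, this determines the image $u_x$ of every branch vertex $x$, or shows that there is no immersion.

Each thread of $G$, with the pendant trees at its inner vertices, is a word. By dynamic programming we compute the pairs of kinds that its two ends can take, and we reject if there are none. Apply Lemma~\ref{l:rows} to the word and to its reverse. At each end, the usable kinds form one or two classes, and feasibility of a pair depends only on its classes. An end with one class gives a list. An end with two classes gives a probe and a Boolean variable.

We impose two sorts of constraints. For each thread, the classes chosen at its ends must be compatible. For each branch vertex $x$ of $G$, the classes chosen at $x$ and the lists of the pendant trees at $x$ must have distinct representatives at $u_x$. By Lemma~\ref{l:twins}, these constraints are satisfiable exactly when the required immersion exists. Every variable occurs in exactly two constraints, and the arities are bounded.

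We reject if some relation is empty. Otherwise we replace each relation $R$ by $R^+$, using a new variable for the parity. The vertex relations become even delta-matroids by Lemma~\ref{l:delta}. So do the thread relations, because two distinct even tuples of length at most three differ in exactly two coordinates.

Let $z_1,\dots,z_n$ be the parity variables. Add variables $y_0,\dots,y_n$ and the constraints $y_0=0$, $y_{i-1}+z_i+y_i\equiv0\pmod 2$ and $y_n=c$. These are even delta-matroids, and every variable again occurs exactly twice. The original system is satisfiable exactly when the new one is satisfiable for $c=0$ or for $c=1$. Theorem~\ref{t:KKR} completes the proof of Part~3.

\subsection{Deciding the criterion}

The set of darts to which the root edge of a tree can be mapped is determined by the corresponding sets for its subtrees. All lists can therefore be computed by a closure procedure on subsets of the darts of $H$. In the same way, the relation between the first and last darts of a word is a composition of relations from a finite computable family, so all probes can be computed. A fork with a nonempty relation has at most $\deg(u)$ lists. Thus only finitely many forks need to be examined, and Theorem~\ref{t:main} is proved.

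For many narrow graphs no computation is needed.

\begin{corollary}\label{c:explicit}
Let $H$ be narrow.
\begin{enumerate}
\item If there are at most two kinds at each branch vertex, then \LI{H} is polynomial-time solvable.
\item If some branch vertex is incident with three threads of distinct lengths that are all loops or all non-loops, then \LI{H} is NP-complete.
\end{enumerate}
\end{corollary}

\begin{proof}
For 1, consider a fork at a vertex with at most two kinds. By Hall's theorem, an assignment of kinds to the three probes is compatible with the lists exactly when the number of probes taking the first kind lies in a certain interval. Suppose that $000$ and $111$ are realized. In the assignment for $000$, give the first probe the kind it has for $111$. If the count leaves the interval, some other probe changes its kind in the opposite direction between the two assignments, and we make that change too. This realizes $100$, $110$ or $101$, so the fork is not splitting.

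For 2, suppose that there is no splitting fork. As in the proof of Lemma~\ref{l:rows}(2), we can name kinds of the three threads $\alpha,\beta,\gamma$ so that a test contains $\alpha$ and $\beta$ but not $\gamma$. Let their lengths be $a,b,c$, with $a<b$. Take a path of length $a+c$ as the word. It can traverse the threads of $\alpha$ and $\gamma$ in either order. So the row of $\gamma$ is nonempty, and the row of $\alpha$ contains a kind of length $c$. The row of $\beta$ does not contain this kind, since $b>a$. This contradicts Lemma~\ref{l:blur}. \qed
\end{proof}

\section{Conclusion}

We have shown that \LI{H} is polynomial-time solvable or NP-complete for every connected simple graph $H$. The same dichotomy follows for $H(2,1)$-labelings whenever the complement of $H$ is connected. Apart from graphs with at most one cycle, all tractable targets are narrow, assuming $\mathrm{P}\ne\mathrm{NP}$, and a single algorithm based on matchings solves them.

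Our criterion for narrow graphs is a finite test. We have not reduced it to a closed condition on thread lengths beyond Corollary~\ref{c:explicit}. We have also not treated disconnected targets. There, the hard instances for one component may all have immersions in another, so the answer does not follow from the connected case.

\begin{problem}
Is \LI{H} polynomial-time solvable or NP-complete for every disconnected graph $H$? Does the dichotomy extend to targets with semi-edges?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AFS91} J.~Abello, M.~R.~Fellows, J.~C.~Stillwell, On the complexity and combinatorics of covering finite complexes, Australas. J. Combin. 4 (1991).

\bibitem{BLT} O.~B\'{\i}lka, B.~Lidick\'y, M.~Tesa\v{r}, Locally injective homomorphism to the simple Weight graphs, TAMC 2011.

\bibitem{BFHJK} J.~Bok, J.~Fiala, P.~Hlin\v{e}n\'y, N.~Jedli\v{c}kov\'a, J.~Kratochv\'{\i}l, Computational complexity of covering multigraphs with semi-edges: small cases, MFCS 2021; arXiv:2103.15214.

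\bibitem{BFJKR} J.~Bok, J.~Fiala, N.~Jedli\v{c}kov\'a, J.~Kratochv\'{\i}l, P.~Rz\k{a}\.zewski, List covering of regular multigraphs with semi-edges, Algorithmica 86 (2024); arXiv:2204.04280.

\bibitem{BFJKS} J.~Bok, J.~Fiala, N.~Jedli\v{c}kov\'a, J.~Kratochv\'{\i}l, M.~Seifrtov\'a, Computational complexity of covering colored mixed multigraphs with simple degree partitions, arXiv:2502.20151.

\bibitem{BJK} A.~Bulatov, P.~Jeavons, A.~Krokhin, Classifying the complexity of constraints using finite algebras, SIAM J. Comput. 34 (2005).

\bibitem{Feder} T.~Feder, Fanout limitations on constraint systems, Theoret. Comput. Sci. 255 (2001).

\bibitem{FK01} J.~Fiala, J.~Kratochv\'{\i}l, Complexity of partial covers of graphs, ISAAC 2001.

\bibitem{FK02} J.~Fiala, J.~Kratochv\'{\i}l, Partial covers of graphs, Discuss. Math. Graph Theory 22 (2002).

\bibitem{FK06} J.~Fiala, J.~Kratochv\'{\i}l, Locally injective graph homomorphism: lists guarantee dichotomy, WG 2006.

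\bibitem{FK08} J.~Fiala, J.~Kratochv\'{\i}l, Locally constrained graph homomorphisms: structure, complexity, and applications, Comput. Sci. Rev. 2 (2008).

\bibitem{FKP08} J.~Fiala, J.~Kratochv\'{\i}l, A.~P\'or, On the computational complexity of partial covers of Theta graphs, Discrete Appl. Math. 156 (2008).

\bibitem{FP05} J.~Fiala, D.~Paulusma, A complete complexity classification of the role assignment problem, Theoret. Comput. Sci. 349 (2005).

\bibitem{KKR} A.~Kazda, V.~Kolmogorov, M.~Rol\'{\i}nek, Even delta-matroids and the complexity of planar Boolean CSPs, ACM Trans. Algorithms 15 (2019); arXiv:1602.03124.

\bibitem{KS} M.~Kotani, T.~Sunada, Zeta functions of finite graphs, J. Math. Sci. Univ. Tokyo 7 (2000).

\bibitem{KPT97} J.~Kratochv\'{\i}l, A.~Proskurowski, J.~A.~Telle, Covering regular graphs, J. Combin. Theory Ser. B 71 (1997).

\bibitem{LT} B.~Lidick\'y, M.~Tesa\v{r}, Complexity of locally injective homomorphism to the Theta graphs, IWOCA 2010.

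\bibitem{Nes} J.~Ne\v{s}et\v{r}il, Homomorphisms of derivative graphs, Discrete Math. 1 (1971).

\bibitem{Norris} N.~Norris, Universal covers of graphs: isomorphism to depth $n-1$ implies isomorphism to all depths, Discrete Appl. Math. 56 (1995).

\bibitem{Schaefer} T.~J.~Schaefer, The complexity of satisfiability problems, STOC 1978.

\end{thebibliography}

\end{document}
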